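\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\be}{{\rm b_1}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
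\numberwithin{equation}{section}

\begin{document}
\title{The sharp range of torus stability for $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact $\RCD(K,N)$ space with almost non-negative curvature and first Betti number $\lfloor N\rfloor$. For integer $N$, Mondello, Mondino and Perales proved that it is bi-H\"older homeomorphic to a flat torus. We show that this conclusion holds if and only if $N$ is an integer or $N<3$. For every other $N$ there are smooth weighted counterexamples which are not even homotopy equivalent to a torus. This settles a conjecture of Zamora and Zhu: it is true in dimension at most two and false in all higher dimensions. For every $N$, we prove that the fundamental group is free abelian and that the space itself, rather than a finite cover, is mGH-close to a flat torus. The main new tool is an $\eps$-regularity theorem for collapsed spaces of essential dimension two, obtained by applying the maximum principle to the gradient of a multivalued harmonic function.
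\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\RCD(K,N)$ condition expresses, for a metric measure space $(X,\sfd,\mm)$, a lower bound $K\in\R$ on the Ricci curvature and an upper bound $N\in[1,\infty)$ on the dimension. The parameter $N$ is a real number. The space also has an \emph{essential dimension}, which is an integer $n\le N$ (see Section~\ref{s:background}). The case $n<N$ is called collapsed, and it includes every space for which $N\notin\N$.

By work of Colding \cite{Col97} and Cheeger-Colding \cite{CC97}, a closed $n$-manifold with almost non-negative Ricci curvature and first Betti number $n$ is a torus. Mondello-Mondino-Perales \cite[Theorem 1.2]{MMP} extended this to compact $\RCD(K,N)$ spaces with $K\diam(X)^2>-\delta(N)$ and $\be(X)=\lfloor N\rfloor$. They proved that:
\begin{itemize}
\item the essential dimension of $X$ is $\lfloor N\rfloor$;
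\item some finite cover of $X$ is close to a flat torus in the measured Gromov-Hausdorff (mGH) sense;
\item if $N\in\N$, then $X$ is bi-H\"older homeomorphic to a flat torus.
\end{itemize}
Zamora-Zhu \cite{ZZ} supplied a missing step in the proof of the last statement and obtained an analogue for infranilmanifolds, which Wang \cite{WangCov} made bi-H\"older. These topological conclusions all concern the case $n=N$. Zamora and Zhu observed that they fail for $n\ge3$ and $N=n+2$, by examples of Zhou \cite{Zhou}, and conjectured that they persist when $N-n$ is small \cite[Section 2.1]{ZZ}.

The purpose of this paper is to decide, for every pair $(n,N)$, whether torus stability holds. Our first main result is the positive part. Since $n\le\lfloor N\rfloor$, it applies in particular when $\be(X)=\lfloor N\rfloor$.

\begin{theorem}[Torus stability]\label{thm:main}
For every $N\in[1,\infty)$ and $\eps\in(0,1)$ there exists $\delta=\delta(\eps,N)>0$ with the following property. Let $(X,\sfd,\mm)$ be an $\RCD(-\delta,N)$ space of essential dimension $n$, normalised by $\diam(X)=1$ and $\mm(X)=1$. Then $\be(X)\le n$. If $\be(X)=n$, there exist a flat $n$-torus $T$ and a $(1+\eps)$-Lipschitz map $\Phi:X\to T$ such that:
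\begin{enumerate}
\item $\Phi$ induces an isomorphism of fundamental groups, so $\pi_1(X)\cong\Z^n$.
\item $\Phi$ is an $\eps$-GH approximation, and $W_1(\Phi_\sharp\mm,\mm_T)\le\eps$, where $\mm_T$ is the normalised volume measure of $T$.
\item If $n\le2$ or $N=n$, then $\Phi$ is a homeomorphism and
\[
(1-\eps)\,\sfd(x,y)^{1+\eps}\le\sfd_T(\Phi(x),\Phi(y))\le(1+\eps)\,\sfd(x,y)\quad\text{for all }x,y\in X.
\]
\end{enumerate}
\end{theorem}

The bound $\be(X)\le n$ is due to Santos-Rodr\'iguez and Zamora \cite{SZ}, and the case $N=n$ is essentially contained in \cite{MMP,ZZ}. The second main result shows that the third claim fails for every remaining pair $(n,N)$.

\begin{theorem}[Counterexamples]\label{thm:ex}
Let $n\ge3$ and $k\ge1$ be integers, and let $N>n$ and $\delta>0$ be real numbers. Each of the following manifolds carries a smooth metric of diameter one and a smooth positive weight which make it an $\RCD(-\delta,N)$ space:
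\begin{enumerate}
\item the torus $\T^n$ with $k$ disjoint open balls removed;
\item for $n\ge4$, the closed manifold $(\T^4\,\#\,k\,\CP^2)\times\T^{n-4}$.
\end{enumerate}
These spaces have essential dimension $n$ and fundamental group $\Z^n$. They are not aspherical, and the sum of their Betti numbers tends to infinity with $k$.
\end{theorem}

Together, the two theorems give the exact range of validity of the topological statement of \cite{MMP}.

\begin{corollary}\label{cor:range}
For $N\in[1,\infty)$ the following are equivalent:
\begin{itemize}
\item[(i)] there is $\delta>0$ such that every compact $\RCD(K,N)$ space with $K\diam(X)^2\ge-\delta$ and $\be(X)=\lfloor N\rfloor$ is bi-H\"older homeomorphic to a flat torus;
\item[(ii)] the same holds with ``homotopy equivalent'' in place of ``bi-H\"older homeomorphic'';
\item[(iii)] $N\in\N$ or $N<3$.
\end{itemize}
\end{corollary}

They also settle the conjecture of Zamora and Zhu, which is the statement $(*)$ below. The rank of a virtually polycyclic group is its Hirsch length.

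\begin{corollary}\label{cor:ZZ}
Let $K<0$ and $n\in\N$. The following statement holds if and only if $n\le2$.
\begin{itemize}
\item[$(*)$] There is $\eps>0$ such that every $\RCD(K,n+\eps)$ space of diameter at most $\eps$, whose fundamental group has rank $n$, is homeomorphic to an infranilmanifold.
\end{itemize}
\end{corollary}

When $N=n$, torus stability rests on the fact that a ball close to a Euclidean ball stays so at all smaller scales. This comes from the almost equality case of the Bishop-Gromov inequality, which is not available when $N>n$. We prove that in dimension two the fact is nevertheless true. We call a ball of radius $r$ \emph{$\eps$-flat} if it is $\eps r$-GH close to the Euclidean ball of radius $r$ (see Definition~\ref{def:flat}).

\begin{theorem}[$\eps$-regularity in dimension two]\label{thm:reg}
For every $N\in[2,\infty)$ and $\eps>0$ there exists $\delta>0$ with the following property. Let $(X,\sfd,\mm)$ be an $\RCD(-\delta,N)$ space of essential dimension two. If $B_1(o)$ is $\delta$-flat, then $B_r(x)$ is $\eps$-flat for all $x\in B_{1/2}(o)$ and all $r\in(0,1/2]$.
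\end{theorem}

Theorem~\ref{thm:reg} should be compared with the recent theorem of Bru\`e-Deng \cite{BD} that $\RCD$ spaces of essential dimension two are topological surfaces, possibly with boundary. Combined with the first claim of Theorem~\ref{thm:main}, their result gives another proof that $X$ is homeomorphic to a torus when $n=2$, without the H\"older estimate. Our argument does not use \cite{BD}. We point out that \cite[Section 1.3]{BD} mentions in passing, without specifying an example there, that closeness to the plane need not pass to smaller scales. Theorem~\ref{thm:reg} shows that it does, once the loss from $\delta$ to $\eps$ is allowed. We do not address whether the homeomorphisms can be chosen bi-Lipschitz.

\subsection{Outline of the arguments and organisation of the paper}

Section~\ref{s:background} collects the results that we quote. In Section~\ref{s:albanese} we prove the first two claims of Theorem~\ref{thm:main}. The map $\Phi$ is the Albanese map, and we estimate it by Bochner's method, following Gallot \cite{Gal} and Yamaguchi \cite{Yam}; see \cite{HHWZ} for recent fibration theorems in this direction. Its lift to the universal cover is almost isometric on large balls, and at one point it is almost isometric at every scale. The latter property forces $\Phi$ to be injective on $\pi_1(X)$.

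Theorem~\ref{thm:reg} is proved in Section~\ref{s:reg}. The idea is the following. Let $r\ll1$ be the first scale at which flatness fails around a point. Between the scales $r$ and $1$ there is an angle function, so we can construct a multivalued harmonic function modelled on $z^{1-\nu}$, with $\nu>0$ small. The squared norm of its gradient is single valued and almost subharmonic. At scale one it increases towards the centre, so by the maximum principle it is largest at scale $r$. Blowing up at that scale and letting $\nu\to0$, we obtain an entire harmonic function whose gradient attains its maximum. The blow-up therefore splits and must be the plane, against the choice of $r$.

In Section~\ref{s:holder} we deduce the third claim of Theorem~\ref{thm:main}, using a simple version of the transformation argument of Cheeger-Jiang-Naber \cite{CJN} (see \cite{BNS} for the $\RCD$ setting).

Section~\ref{s:ex} contains the counterexamples and the proofs of the corollaries. There, a weight compensates for the negative curvature of a convex warping function. This mechanism is known: it underlies the metric horns of \cite{CC97} and the examples of Hupp-Naber-Wang \cite{HNW} and Zhou \cite{Zhou}, which have $N=n+2$. The closest construction is that of Reiser-Tripaldi \cite{RT}, who form connected sums with positive Bakry-\'Emery curvature for any $N>n$. We give an explicit asymptotically flat version, which can be inserted in a flat torus at an arbitrarily small cost in curvature.

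\section{Background}\label{s:background}

\subsection{$\RCD$ spaces and essential dimension}

All measures have full support. The conditions $\RCD(K,N)$ and $\RCD^*(K,N)$ are equivalent \cite{CM,Li}. Such spaces are proper, geodesic and locally doubling, and they satisfy a local Poincar\'e inequality. Pointed $\RCD(K,N)$ spaces with $\mm(B_1(x))=1$ form a compact class for pointed mGH (pmGH) convergence \cite{GMS}. We always normalise measures in this way when taking limits.

The universal cover $\tX$ of $X$, with the lifted distance and measure, is $\RCD(K,N)$ \cite{MW} and simply connected \cite{WangSL}. So the revised fundamental group used in \cite{MMP} is $\pi_1(X)$. For compact $X$ this group is finitely generated, and $\be(X)=\dim\Hom(\pi_1(X),\R)$.

The essential dimension is the integer $n\le N$ such that the tangent cone is $\R^n$ at $\mm$-a.e.\ point \cite{MN,BS}. It is zero only for a point, it is preserved by coverings, and taking the product with $\R^k$ raises it by $k$.

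\begin{theorem}\label{thm:dim}
Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$.
\begin{itemize}
\item[(i)] The Gram matrix of any $n+1$ gradients is singular $\mm$-a.e.\ \cite{GP}.
\item[(ii)] A pmGH limit of $\RCD(K,N)$ spaces of essential dimension $n$ has essential dimension at most $n$ \cite{Kit}.
\item[(iii)] If $n=1$, then $X$ is isometric to a line, a half-line, a segment or a circle \cite{KL}.
\end{itemize}
\end{theorem}

\begin{theorem}[{Splitting, \cite{GigSplit}, \cite[Lemma 1.21]{ABS}}]\label{thm:split}
Let $Y$ be an $\RCD(0,N)$ space carrying harmonic functions $v^1,\dots,v^k$ with $\langle\nabla v^a,\nabla v^b\rangle=\delta_{ab}$ a.e. Then $Y$ is isomorphic to $\R^k\times Y'$, where $Y'$ is a point or an $\RCD(0,N-k)$ space, and $v$ is the projection to $\R^k$. Moreover, an $\RCD(0,N)$ space isometric to $\R^k$ carries a multiple of the Lebesgue measure.
\end{theorem}

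\begin{theorem}[Margulis lemma, \cite{DSZZ}]\label{thm:margulis}
If $X$ is an $\RCD(K,N)$ space with $\diam(X)\le\eps(K,N)$, then $\pi_1(X)$ has a nilpotent subgroup of index at most $C(K,N)$.
\end{theorem}

\subsection{Harmonic functions}

Differential inequalities are understood in the weak sense. For a complex valued function, $|\nabla h|^2$ is the sum of the corresponding quantities for the real and imaginary parts.

\begin{proposition}\label{prop:harm}
Let $X$ be an $\RCD(-\delta,N)$ space with $\delta\in[0,1]$.
\begin{itemize}
\item[(i)] If $h$ is harmonic on $B_{2r}(x)$, then $|\nabla h|\le C(N,\delta r^2)\,r^{-1}\fint_{B_{2r}(x)}|h|\,d\mm$ on $B_r(x)$ \cite{Jiang}. In particular, bounded entire harmonic functions are constant if $\delta=0$.
\item[(ii)] If $h$ is harmonic on an open set, then $|\nabla h|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$ there, and $\Delta|\nabla h|^2\ge-2\delta|\nabla h|^2$ \cite{Sav} (localised with the cut-off functions of \cite{MN}).
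\item[(iii)] Subharmonic functions satisfy the maximum principle. There is $q=q(N,r)>0$ such that every superharmonic $v\ge0$ on $B_{2r}(x)$ satisfies $\big(\fint_{B_r(x)}v^q\,d\mm\big)^{1/q}\le C(N,r)\essinf_{B_r(x)}v$ \cite[Chapter 8]{BB}.
\item[(iv)] If some point $p$ has $\sfd(p,x)=3R$, then there is a Lipschitz function $b$ on $B_R(x)$ with $\Delta b\ge1$ and $0\le b\le C(N,R)$.
\end{itemize}
\end{proposition}

In (iv) one takes a multiple of $\sfd(p,\cdot)^{-L}$ with $L$ large, and uses Laplacian comparison \cite{GigDiff}. We also need the following convergence results \cite{GMS,AH}.

\begin{proposition}\label{prop:conv}
Let $(X_j,x_j)\to(Y,y)$ be a pmGH convergent sequence of $\RCD(K,N)$ spaces.
\begin{itemize}
\item[(i)] Functions on $X_j$ that are bounded in $W^{1,2}_{loc}$ converge in $L^2_{loc}$, up to a subsequence, to a function in $W^{1,2}_{loc}(Y)$.
\item[(ii)] Locally uniformly bounded harmonic functions $h_j$ on $B_R(x_j)$ converge locally uniformly, up to a subsequence, to a harmonic function $h$ on $B_R(y)$. Moreover, $|\nabla h_j|^2\mm_j$ converges weakly to $|\nabla h|^2\mm_Y$ on $B_R(y)$.
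\end{itemize}
\end{proposition}

\subsection{Euclidean approximations}

\begin{definition}\label{def:flat}
Let $X$ have essential dimension $n$. A map $\psi:B_r(x)\to\R^n$ with $\psi(x)=0$ is a \emph{$\sigma$-approximation of $B_r(x)$} if:
\begin{itemize}
\item its distortion $\sup_{y,z}\big||\psi(y)-\psi(z)|-\sfd(y,z)\big|$ is at most $\sigma r$;
\item every point of $B_r(0)$ is within distance $\sigma r$ of its image.
\end{itemize}
The ball $B_r(x)$ is \emph{$\sigma$-flat} if it has a $\sigma$-approximation.
\end{definition}

Let $\psi$ be a $\sigma$-approximation of $B_r(x)$, with $\sigma\le1$. If $\sfd(x,y)+s\le r$, then $\psi-\psi(y)$ restricts to a $(C\sigma r/s)$-approximation of $B_s(y)$. If $\psi':B_r(x)\to\R^n$ vanishes at $x$ and has distortion at most $\sigma r$, then
\begin{equation}\label{eq:align}
|\psi'-O\psi|\le C(n)\,\sigma r\quad\text{for some }O\in{\rm O}(n).
\end{equation}
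Indeed, by polarisation $\langle\psi'(y),\psi'(z)\rangle$ and $\langle\psi(y),\psi(z)\rangle$ differ by at most $C\sigma r^2$, and it suffices to take points $z$ whose images under $\psi$ are close to the vectors $re_a/2$.

\begin{theorem}[\cite{Hon,DPG,KM}]\label{thm:nc}
A compact $\RCD(K,n)$ space of essential dimension $n$ has $\mm=c\,\mathcal H^n$. For every $\eps>0$ there is $\delta(\eps,n)>0$ such that, if a ball $B_1(x)$ in an $\RCD(-\delta,n)$ space with $\mm=c\,\mathcal H^n$ is $\delta$-flat, then $B_r(x)$ is $\eps$-flat for all $r\le1/2$.
\end{theorem}

\subsection{Weighted manifolds}

Let $(M^n,g)$ be a Riemannian manifold with measure $e^w\,d{\rm vol}_g$, and let $N>n$. Set
\[
\Ric_N=\Ric-\nabla^2w-\tfrac1{N-n}\,dw\otimes dw .
\]
If $M$ is compact, with empty or totally geodesic boundary, and $\Ric_N\ge Kg$, then it is an $\RCD(K,N)$ space \cite{Han}. We will use two results of Perelman \cite{Per}; see also \cite{Bur}.

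\begin{theorem}\label{thm:Per}
\begin{itemize}
\item[(i)] The complement of an open ball in $\CP^2$ has a metric with $\Ric>0$ whose boundary is a strictly convex round sphere.
\item[(ii)] Suppose that two manifolds with $\Ric>0$ are glued along an isometry of compact boundaries, and that the sum of the second fundamental forms is positive definite. Then the metric can be smoothed, in an arbitrarily small neighbourhood of the gluing, keeping $\Ric>0$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}, first and second claims}\label{s:albanese}

Throughout this section $X$ is as in Theorem~\ref{thm:main}, $\delta$ is small, and $C$ depends only on $N$. We may assume $N\ge2$, since $N<2$ forces $n=1$. We identify functions on $X$ with their lifts to $\tX$.

Let $c\in\Hom(\pi_1(X),\R)$. Choose a compactly supported Lipschitz function $\varphi$ on $\tX$ whose translates under $\pi_1(X)$ sum to one, and set $u_0=\sum_\gamma c(\gamma)\,\varphi\circ\gamma^{-1}$. Minimising $\int_X|\nabla(u_0+v)|^2d\mm$ over $v\in W^{1,2}(X)$, we obtain a harmonic function $u_c$ on $\tX$ with
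\[
u_c(\gamma x)=u_c(x)+c(\gamma)\quad\text{for all }\gamma\in\pi_1(X).
\]
It is unique up to a constant. The function $|\nabla u_c|$ descends to $X$, and $\|c\|^2=\int_X|\nabla u_c|^2d\mm$ is a positive definite quadratic form on $\Hom(\pi_1(X),\R)$.

\begin{lemma}\label{lem:bochner}
If $\|c\|=1$, then $g=|\nabla u_c|^2$ satisfies $g\le1+C\delta$ and $\int_X|g-1|\,d\mm\le C\delta$.
\end{lemma}

\begin{proof}
Let $M=\esssup g$, and let $P_t$ be the heat flow of $X$. Proposition~\ref{prop:harm}(ii) gives $\Delta g\ge-2\delta M$, so $g\le P_1g+2\delta M$. The heat kernel at time one is bounded below by a constant $c_0(N)>0$ \cite{JLZ}. Hence $M-P_1g=P_1(M-g)\ge c_0(M-1)$. It follows that $c_0(M-1)\le2\delta M$, which is the first bound. The second follows from the first, because $\int_Xg\,d\mm=1$.
\end{proof}

Let $c_1,\dots,c_k$ be orthonormal, with $k\le n+1$. Write $u=(u_{c_1},\dots,u_{c_k})$, and let $A$ be the Gram matrix of the gradients of its components. By Lemma~\ref{lem:bochner} and polarisation,
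\begin{equation}\label{eq:A}
u\text{ is $(1+C\delta)$-Lipschitz}\quad\text{and}\quad\int_X|A-I|\,d\mm\le C\delta.
\end{equation}
So $A$ is invertible on a set of positive measure, and $k\le n$ by Theorem~\ref{thm:dim}(i). This proves $\be(X)\le n$.

From now on $k=\be(X)=n$. The image of $\mathbf c=(c_1,\dots,c_n):\pi_1(X)\to\R^n$ is then a lattice $\Lambda$, and $u$ descends to the \emph{Albanese map}
\[
\Phi:X\to T:=\R^n/\Lambda .
\]
The homomorphism induced by $\Phi$ on fundamental groups is $\mathbf c:\pi_1(X)\to\Lambda$.

We will use the covering lemma of Kapovitch-Wilking \cite{KW}: for $f\ge0$ on $X$, $x\in\tX$ and $1\le r\le R$,
\begin{equation}\label{eq:lift}
\fint_{B_r(x)}f\,d\mm_{\tX}\le C(N,R)\int_Xf\,d\mm .
\end{equation}
To see this, take a Borel fundamental domain contained in $\overline B_1(x)$. It has measure one, and those of its translates which meet $B_r(x)$ lie in $B_{r+2}(x)$. Their number is thus at most $\mm_{\tX}(B_{r+2}(x))\le C(N,R)\,\mm_{\tX}(B_r(x))$.

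\begin{lemma}\label{lem:approx}
Given $\sigma>0$ and $R\ge1$, the following holds if $\delta\le\delta(\sigma,R,N)$.
\begin{itemize}
\item[(i)] For every $x\in\tX$, the map $u-u(x)$ is a $\sigma$-approximation of $B_R(x)$.
\item[(ii)] There is $x_*\in\tX$ such that $u-u(x_*)$ is a $\sigma$-approximation of $B_{Rs}(x_*)$ for every $s\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider pairs $(x,s)\in\tX\times(0,1]$ such that
\begin{equation}\label{eq:good}
\fint_{B_r(x)}|A-I|\,d\mm_{\tX}\le\sqrt\delta\quad\text{for all }r\in[s,1].
\end{equation}
By \eqref{eq:A} and \eqref{eq:lift}, every pair $(x,1)$ has this property. By the weak $(1,1)$ maximal inequality, there is a point $x_*$ such that every pair $(x_*,s)$ has it. So it suffices to show that \eqref{eq:good} makes $u-u(x)$ a $\sigma$-approximation of $B_{Rs}(x)$.

Suppose that this fails along a sequence $(\tX_j,x_j,s_j,u_j)$ with $\delta_j\to0$. Up to a subsequence, $(\tX_j,s_j^{-1}\sfd_j,x_j)$ converges to an $\RCD(0,N)$ space $Y$, and $s_j^{-1}(u_j-u_j(x_j))$ converges locally uniformly to a harmonic map $v:Y\to\R^n$. For each fixed $r\ge1$, the average of $|A_j-I|$ on $B_{rs_j}(x_j)$ tends to zero, by \eqref{eq:good} and \eqref{eq:lift}. By Proposition~\ref{prop:conv}, the components of $v$ have orthonormal gradients. Theorem~\ref{thm:split} gives $Y=\R^n\times Y'$, and $Y'$ is a point by Theorem~\ref{thm:dim}(ii). So $v$ is an isometry onto $\R^n$, a contradiction.
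\end{proof}

The next lemma passes from balls to the whole of $\tX$.

\begin{lemma}\label{lem:global}
Let $\sigma\in(0,1/20)$. If $\delta\le\delta(\sigma,N)$, then $u(\tX)$ is $\sigma$-dense in $\R^n$ and
\begin{equation}\label{eq:global}
\sfd(x,y)\le(1+6\sigma)\,|u(x)-u(y)|+3\sigma\quad\text{for all }x,y\in\tX.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}(i) we may assume that, for every $x$, the map $u$ has distortion at most $\sigma$ on $B_{20}(x)$, and that each point of $B_{20}(u(x))$ is within distance $\sigma$ of $u(B_{20}(x))$. The density follows, since $\R^n$ is connected.

Fix $p\in\R^n$. If two points of $u^{-1}(B_2(p))$ are at distance less than $10$, then they are at distance less than $5$. So being at distance less than $5$ is an equivalence relation on this set. Let $E_p$ be the set of classes. Each class contains a point $y$ with $|u(y)-p|\le\sigma$. Hence, for $|p-q|<1$, each class in $E_p$ meets exactly one class in $E_q$. These bijections are compatible for any three points at mutual distances less than $1$. They make $\bigsqcup_pE_p$ a covering space of $\R^n$, which is necessarily trivial.

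The map sending $x$ to its class in $E_{u(x)}$ is a continuous lift of $u$. As $\tX$ is connected, its image lies in one sheet. Therefore $|u(x)-u(y)|<1$ implies $\sfd(x,y)<5$, and then $\sfd(x,y)\le|u(x)-u(y)|+\sigma$.

For general $x,y$, cut the segment from $u(x)$ to $u(y)$ into at most $2|u(x)-u(y)|+1$ pieces of length at most $1/2$. Approximate the division points within $\sigma$ by points of $u(\tX)$, and sum the resulting estimates.
\end{proof}

\begin{proof}[Proof of the first and second claims of Theorem \ref{thm:main}]
Let $\gamma\in\ker\mathbf c$ and put $s=\sfd(x_*,\gamma x_*)$. Since $u(\gamma x_*)=u(x_*)$, we have $s\le1$ by \eqref{eq:global}. If $s>0$, then Lemma~\ref{lem:approx}(ii), with $R=2$ and $\sigma=1/4$, gives $|u(\gamma x_*)-u(x_*)|\ge s/2$, which is absurd. Thus $\gamma$ fixes $x_*$, and so it is trivial. This is the first claim.

The Lipschitz bound in \eqref{eq:A} and both conclusions of Lemma~\ref{lem:global} pass to the quotients. Hence $\Phi$ is an $\eps$-GH approximation for small $\delta$, and $\diam(T)\le2$.

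Let $f$ be a smooth $1$-Lipschitz function on $T$ with zero mean, and let $\varphi$ be the solution of $\Delta\varphi=f$ with zero mean. The Poincar\'e inequality bounds $\varphi$ in $L^2(\mm_T)$. The analogue of \eqref{eq:lift} for $T$ and the Schauder estimates in $\R^n$ then give $|\nabla^2\varphi|\le C$. Since $u$ is harmonic, $\Delta(\varphi\circ\Phi)=\sum_{a,b}A_{ab}\,(\partial_a\partial_b\varphi)\circ\Phi$, and this function has zero integral on $X$. Therefore
\[
\Big|\int_Xf\circ\Phi\,d\mm\Big|\le C\int_X|A-I|\,d\mm\le C\delta .
\]
By Kantorovich duality, $W_1(\Phi_\sharp\mm,\mm_T)\le C\delta$.
\end{proof}

\section{$\eps$-regularity in essential dimension two}\label{s:reg}

This section contains the proof of Theorem~\ref{thm:reg}. We may assume that $\eps$ is smaller than any given universal constant.

Suppose that the theorem fails. Then there are $\delta_j\to0$, $\RCD(-\delta_j,N)$ spaces $X_j$ of essential dimension two with $B_1(o_j)$ $\delta_j$-flat, and points $x_j\in B_{1/2}(o_j)$, such that some ball of radius at most $1/2$ centred at $x_j$ is not $\eps$-flat. Every such radius is at most $C\delta_j/\eps$. Multiply the distances by $\delta_j^{-1/2}$. Then $(X_j,x_j)$ converges in the pmGH sense to $(\C,0)$ with a multiple of the Lebesgue measure, and we can choose $r_j\to0$ such that
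\begin{equation}\label{eq:firstbad}
B_{r_j}(x_j)\text{ is not $\eps$-flat},\qquad B_r(x_j)\text{ is $\eps$-flat for all }r\in[2r_j,4].
\end{equation}
We write $\rho=\sfd(x_j,\cdot)$, and we do not relabel subsequences.

\medskip
\textbf{Step 1}. Construction of an angle function.

In this step all constants are universal. Let $s_k=2^{2-k}$. For each $k\ge0$ with $s_k\ge2r_j$, choose an $\eps$-approximation $\psi_k:B_{s_k}(x_j)\to\C$. As $\psi_0$ we take the maps realising the convergence to $\C$. By \eqref{eq:align}, after composing successively with elements of ${\rm O}(2)$, we have $|\psi_{k+1}-\psi_k|\le C\eps s_k$ on $B_{s_{k+1}}(x_j)$.

On $U_j=\{2r_j<\rho<4\}$ define $\psi=\psi_k$ where $s_{k+1}\le\rho<s_k$. Then, for $y,y'\in U_j$,
\[
\big||\psi|-\rho\big|\le2\eps\rho,\qquad|\psi-\psi_0|\le C\eps,\qquad|\psi(y)-\psi(y')|\le20\,\sfd(y,y')+C\eps\rho(y).
\]
For the last bound, if $\sfd(y,y')\le\rho(y)/4$, then the two points lie in equal or adjacent dyadic annuli. Otherwise it follows from the first bound.

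Replace each real component $\psi^a$ by $\widetilde\psi^a(y)=\inf_{y'\in U_j}\big(\psi^a(y')+20\,\sfd(y,y')\big)$. The map $\widetilde\psi$ is $40$-Lipschitz, and $|\widetilde\psi-\psi|\le C\eps\rho$. For small $\eps$ we have $|\widetilde\psi|\ge\rho/2$, and so
\[
\Theta_j:=\widetilde\psi/|\widetilde\psi|:U_j\to S^1\quad\text{satisfies}\quad|\nabla\Theta_j|\le C/\rho .
\]
For a universal $\kappa\in(0,1/10)$, on each ball $B_{\kappa\rho(y)}(y)\subset U_j$ we can write $\Theta_j=e^{i\vartheta_j}$ with $\vartheta_j$ Lipschitz and $|\vartheta_j|\le2\pi$.

Up to a subsequence, $\Theta_j$ converges locally uniformly to a locally Lipschitz map $\Theta:B_4(0)\setminus\{0\}\to S^1$, with $|\Theta(z)-z/|z||\le C\eps$ on $\{|z|=2\}$. In particular $\Theta$ has degree one. So in polar coordinates $z=re^{it}$ we have
\begin{equation}\label{eq:beta}
\Theta=e^{i(t+\beta)},\quad\text{with $\beta$ single valued and }|\beta|\le C\eps\text{ on }\{r=2\}.
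\end{equation}

\textbf{Step 2}. Multivalued harmonic functions.

Let $\alpha_j$ be the real vector field equal to $-i\,\overline{\Theta}_j\nabla\Theta_j$ on $U_j$ and to zero elsewhere. Locally in $U_j$ it equals $\nabla\vartheta_j$, and $|\alpha_j|\le C/r_j$ everywhere. For $\nu\in(0,1/2)$ and a complex valued Sobolev function $f$, set
\[
Df=\nabla f-i\nu f\alpha_j .
\]
We have $|\nabla|f||\le|Df|$. By the Poincar\'e inequality and the boundedness of $\alpha_j$, the energy $\int|Df|^2d\mm_j$ is coercive on $W^{1,2}_0(B_2(x_j))$. So for each Lipschitz function $f_0$ it has a unique minimiser $f$ in $f_0+W_0^{1,2}(B_2(x_j))$. The minimiser depends linearly on $f_0$, and it satisfies
\begin{equation}\label{eq:EL}
\int\langle Df,\overline{D\varphi}\rangle\,d\mm_j=0\quad\text{for all }\varphi\in W_0^{1,2}(B_2(x_j)).
\end{equation}
Two further properties will be used.
\begin{itemize}
\item Projecting the values of $f$ radially onto a disc centred at $0$ does not increase $|Df|$. By uniqueness of minimisers, $|f|$ obeys the maximum principle in $B_2(x_j)$ and in smaller balls.
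\item Locally in $\{2r_j<\rho<2\}$, the function $h=e^{-i\nu\vartheta_j}f$ satisfies $\nabla h=e^{-i\nu\vartheta_j}Df$, so it is harmonic by \eqref{eq:EL}. Hence $f$ is continuous there, $|Df|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$, and
\begin{equation}\label{eq:sub}
\Delta|Df|^2\ge-2\delta_j|Df|^2\quad\text{on }\{2r_j<\rho<2\}.
\end{equation}
\end{itemize}

Fix a Lipschitz function $\zeta:\R\to[0,1]$ supported in $(1,3)$ and equal to one near $2$. Fix also a point $z_j$ with $\rho(z_j)=5r_j$. We consider the data $f_0=\zeta(\rho)(a+b\,\Theta_j)$ with $(a,b)\in\C^2$. By linearity, there is a choice $(a_j,b_j)$ with $|a_j|^2+|b_j|^2=1$ for which the minimiser $f_j$ vanishes at $z_j$. Then
\[
|f_j|\le2,\qquad\int|Df_j|^2d\mm_j\le\int|Df_0|^2d\mm_j\le C .
\]
Set
\[
M_j(\nu)=\esssup_{\{3r_j<\rho<1\}}|Df_j|<\infty .
\]

\textbf{Step 3}. For each fixed $\nu$ we have $M_j(\nu)\to\infty$.

Suppose that $M_j(\nu)$ is bounded along a subsequence. We may assume that $(a_j,b_j)\to(a,b)$. Away from $x_j$, the functions $f_j$ are locally bounded in $W^{1,2}$. By Proposition~\ref{prop:conv}, applied after multiplying by cut-off functions, they converge to a bounded function $f\in W^{1,2}_{loc}(\C\setminus\{0\})$. This limit equals $\zeta(r)(a+b\,\Theta)$ on $\{r>2\}$, so its trace on $\{r=2\}$ is $a+b\,\Theta$.

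On $\{0<r<2\}$, the local branches of $h=e^{-i\nu(t+\beta)}f$ are limits of the harmonic functions $e^{-i\nu\vartheta_j}f_j$. They are therefore harmonic, and $|\nabla h|$ is bounded on $\{0<r<1\}$. Since $h$ is bounded and $e^{i\nu t}h$ is single valued, separation of variables gives
\[
h=\sum_{k\in\Z}c_k\,(r/2)^{|k-\nu|}\,e^{i(k-\nu)t},
\]
where the $c_k$ are the Fourier coefficients of $e^{-i\nu\beta}(a+b\,\Theta)$ on $\{r=2\}$. By \eqref{eq:beta}, $|c_0-a|+|c_1-b|\le C\eps$ with $C$ universal, so $(c_0,c_1)\neq(0,0)$. The mean of $|\nabla h|^2$ on the circle of radius $r$ is at least
\[
r^{-2}\Big(\nu^2|c_0|^2(r/2)^{2\nu}+(1-\nu)^2|c_1|^2(r/2)^{2-2\nu}\Big).
\]
This tends to infinity as $r\to0$, a contradiction.

By a diagonal argument we now choose $\nu_j\to0$ so slowly that $M_j:=M_j(\nu_j)\to\infty$. From here on, $D$ and $f_j$ refer to $\nu=\nu_j$.

\medskip
\textbf{Step 4}. The gradient is largest at the scale $r_j$.

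Let $b$ be given on $B_1(x_j)$ by Proposition~\ref{prop:harm}(iv). By \eqref{eq:sub}, the function $|Df_j|^2+2\delta_jM_j^2\,b$ is subharmonic on $\{3r_j<\rho<1\}$. On $\{1/2<\rho<1\}$ we have $|Df_j|\le C$, by the gradient estimate and $|f_j|\le2$. The maximum principle yields
\[
M_j^2\le\max\Big\{\esssup_{\{3r_j<\rho<4r_j\}}|Df_j|^2,\ C\Big\}+C\delta_jM_j^2 .
\]
As $M_j\to\infty$, we conclude that
\begin{equation}\label{eq:inner}
\esssup_{\{3r_j<\rho<4r_j\}}|Df_j|\ge(1-o(1))\,M_j .
\end{equation}

\textbf{Step 5}. Blow-up at the scale $r_j$.

Divide the distance of $X_j$ by $r_j$ and renormalise the measure. We keep the notation $\rho$, $\alpha_j$, $D$ and $B_R=B_R(x_j)$ for the rescaled objects, so that now $|\alpha_j|\le C$. The rescaled spaces converge to a pointed $\RCD(0,N)$ space $(Y,y)$. We claim that $Y$ carries a complex valued harmonic function $F$ with $|\nabla F|^2=1$ a.e.

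The functions $F_j=f_j/(r_jM_j)$ satisfy
\begin{equation}\label{eq:Fj}
|DF_j|\le1\text{ on }\{3<\rho<r_j^{-1}\},\qquad\esssup_{\{3<\rho<4\}}|DF_j|\to1,\qquad F_j(z_j)=0 .
\end{equation}
In particular $|F_j|$ is locally $1$-Lipschitz on $\{3<\rho<r_j^{-1}\}$. The ball $B_8$ is $\eps$-flat by \eqref{eq:firstbad}. Hence every point of $\{\rho=5\}$ is joined to $z_j$ by a curve of length at most $C$ inside $\{4<\rho<6\}$. Following geodesics to $x_j$ we get $|F_j|\le C+\rho$ on $\{5\le\rho<r_j^{-1}\}$. By the maximum principle, $|F_j|\le C$ on $B_6$.

Testing \eqref{eq:EL} with $\eta^2F_j$, for a cut-off function $\eta$, gives $\int\eta^2|DF_j|^2\le4\int|\nabla\eta|^2|F_j|^2$. Thus $F_j$ is bounded in $W^{1,2}_{loc}$, and it converges in $L^2_{loc}$ to a function $F$ on $Y$.

Fix $R\ge20$. Let $H_j$ be the harmonic function on $B_R$ such that $V_j:=F_j-H_j\in W_0^{1,2}(B_R)$. By \eqref{eq:EL} and $|\nu_j\alpha_j|\le C\nu_j$,
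\[
\int|\nabla V_j|^2d\mm_j=\int\Big(\langle\nabla F_j,\overline{\nabla V_j}\rangle-\langle DF_j,\overline{DV_j}\rangle\Big)d\mm_j\le C_R\,\nu_j\|V_j\|_{W^{1,2}} .
\]
The Poincar\'e inequality gives $\|V_j\|_{W^{1,2}}\le C_R\nu_j$. So $H_j\to F$ on $B_R$, and $F$ is harmonic.

Consider a ball of radius $\kappa$ centred in $\{3<\rho<R-1\}$. On it, the function $e^{-i\nu_j\vartheta_j}F_j-H_j$ is harmonic and has $L^2$ norm at most $C_R\nu_j$. By the gradient estimate,
\begin{equation}\label{eq:compare}
\big||DF_j|-|\nabla H_j|\big|\le C_R\,\nu_j\quad\text{a.e. on }\{3<\rho<R-1\}.
\end{equation}
On $B_{R-1}$ we have $|\nabla H_j|\le C_R$, and therefore $\Delta|\nabla H_j|^2\ge-o(1)$. Adding a small multiple of the function of Proposition~\ref{prop:harm}(iv), we obtain subharmonic functions $G_j$ on $B_{R-1}$ such that $G_j-|\nabla H_j|^2\to0$ uniformly.

By \eqref{eq:Fj}, \eqref{eq:compare} and the maximum principle, there are $\tau_j\to0$ with
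\[
G_j\le1+\tau_j\text{ on }B_{R-1},\qquad\esssup_{B_4}G_j\ge1-\tau_j .
\]
Apply Proposition~\ref{prop:harm}(iii) to the bounded non-negative superharmonic function $1+\tau_j-G_j$. It shows that $\int_{B_{R/4}}|G_j-1|\,d\mm_j\to0$. By Proposition~\ref{prop:conv}(ii), $|\nabla F|^2=1$ a.e.\ on $B_{R/4}(y)$. Since $R$ is arbitrary, the claim follows.

\medskip
\textbf{Step 6}. Conclusion.

Write $F=F^1+iF^2$. The functions $|\nabla F^1|^2$ and $|\nabla F^2|^2$ are subharmonic on $Y$, and their sum is one. So they are harmonic and bounded, hence constant. One of them is non-zero, and Theorem~\ref{thm:split} gives $Y=\R\times Y'$.

By Theorem~\ref{thm:dim}(ii), $Y$ has essential dimension at most two. By Theorem~\ref{thm:dim}(iii), $Y'$ is then compact, a half-line or a line. In the first two cases the blow-down of $(Y,y)$ is a line, or a half-plane pointed on its boundary. Both are impossible for small $\eps$, because by \eqref{eq:firstbad} the ball $B_r(y)$ has a $C\eps$-approximation in $\R^2$ for every $r>2$. Hence $Y=\R^2$. But then the rescaled ball $B_1(x_j)$ is $\eps$-flat for large $j$, contradicting \eqref{eq:firstbad}. This proves Theorem~\ref{thm:reg}.\hfill$\Box$

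\section{Proof of Theorem \ref{thm:main}, third claim}\label{s:holder}

We return to the notation of Section~\ref{s:albanese}, and assume that $n\le2$ or $N=n$. Given $\eta>0$, if $\delta$ is small enough then
\begin{equation}\label{eq:reif}
\text{every ball of $\tX$ of radius at most $\eta^{-1}$ is $\eta$-flat.}
\end{equation}
Indeed, by Lemma~\ref{lem:approx}(i), the balls of radius $2\eta^{-1}$ are as flat as we wish. After rescaling, we apply Theorem~\ref{thm:reg} if $n=2$, and Theorem~\ref{thm:nc} if $N=n$. If $n=1$, then $X$ is a circle by Theorem~\ref{thm:dim}(iii), and $\tX=\R$.

\begin{lemma}\label{lem:step}
There are $\lambda\in(0,1/2)$, $\sigma_0>0$ and $C_0$, depending only on $n$, such that for each $\sigma\in(0,\sigma_0)$ there is $\eta=\eta(\sigma,N)>0$ with the following property. Let $Z$ be an $\RCD(-\eta,N)$ space of essential dimension $n$ in which $B_r(z)$ is $\eta$-flat for all $r\le\eta^{-1}$. Let $v$ be a harmonic $\sigma$-approximation of $B_1(z)$. Then $Lv$ is a $\sigma$-approximation of $B_\lambda(z)$ for some invertible matrix $L$ with $\|L\|\le1+C_0\sigma$.
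\end{lemma}

\begin{proof}
Fix $\sigma$, and consider counterexamples $(Z_j,z_j,v_j)$ with $\eta_j\to0$. Then $(Z_j,z_j)\to(\R^n,0)$. Up to a subsequence, $v_j$ converges locally uniformly to a harmonic map $h:B_1(0)\to\R^n$, with $h(0)=0$ and distortion at most $\sigma$. By \eqref{eq:align}, $|h-O|\le C\sigma$ for some $O\in{\rm O}(n)$. The interior estimates for $h-O$ give
\[
\|dh(0)-O\|\le C\sigma,\qquad|h(x)-dh(0)x|\le C\sigma|x|^2\quad\text{on }B_{1/2}(0).
\]
Set $L=O\,dh(0)^{-1}$. Then $\|L\|\le1+C_0\sigma$, and $|Lh-O|\le C\sigma\lambda^2$ on $B_\lambda(0)$. Choose $\lambda$ with $C\lambda\le1/10$. For large $j$ the map $Lv_j$ is then a $\sigma$-approximation of $B_\lambda(z_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the third claim of Theorem \ref{thm:main}]
Choose $\sigma<\min\{\sigma_0,\eps\lambda\}$ with $1+C_0\sigma\le\lambda^{-\eps}$, and fix $x\in\tX$. For small $\delta$, the map $u-u(x)$ is a $\sigma$-approximation of $B_1(x)$. By \eqref{eq:reif}, we can apply Lemma~\ref{lem:step} successively at the scales $\lambda^k$. We obtain invertible matrices $L_k$ such that
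\begin{equation}\label{eq:Lk}
L_k(u-u(x))\text{ is a $\sigma$-approximation of }B_{\lambda^k}(x),\qquad\|L_k\|\le\lambda^{-k\eps}.
\end{equation}
If $\lambda^{k+1}\le\sfd(x,y)<\lambda^k$, it follows that
\[
|u(x)-u(y)|\ge\lambda^{k\eps}\big(\sfd(x,y)-\sigma\lambda^k\big)\ge(1-\eps)\,\sfd(x,y)^{1+\eps}.
\]
If $\sfd(x,y)\ge1$, then $|u(x)-u(y)|\ge1-\eps$ by Lemma~\ref{lem:global}, provided $\delta$ is small. We minimise over the lifts of two points of $X$ and use $\diam(X)=1$. This gives the lower bound in the statement. The upper bound is \eqref{eq:A}.

It remains to prove that $u$ is onto. Its image is closed, because $\Phi(X)$ is compact. Suppose that $p\notin u(\tX)$. Let $u(x)$ be a closest point to $p$ in the image, and set $\xi=p-u(x)$. For all $y\in\tX$,
\[
2\langle\xi,u(y)-u(x)\rangle\le|u(y)-u(x)|^2\le4\,\sfd(x,y)^2 .
\]
Let $r=\lambda^k$ and $\xi_k=(L_k^{\mathsf T})^{-1}\xi$, so that $|\xi_k|\ge r^\eps|\xi|$. By \eqref{eq:Lk}, there is $y\in B_r(x)$ with
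\[
\langle\xi,u(y)-u(x)\rangle=\langle\xi_k,L_k(u(y)-u(x))\rangle\ge\tfrac12\,r\,|\xi_k| .
\]
Hence $r^{1+\eps}|\xi|\le4r^2$, which is false for large $k$.
\end{proof}

\section{Construction of the counterexamples}\label{s:ex}

Fix $n\ge3$ and $\theta=N-n>0$. We consider metrics $dr^2+\phi(r)^2g_{S^{n-1}}$ with weight $e^{w(r)}$. Let a dot denote the derivative with respect to $t=\log r$, and set
\[
a=\dot\phi/\phi,\qquad y=\dot w,\qquad P=r^2\phi''/\phi=\dot a+a^2-a .
\]
The tensor $r^2\Ric_N$ is diagonal. Its eigenvalues in the radial and spherical directions are
\begin{equation}\label{eq:ric}
\mathcal R=-(n-1)P-\dot y+y-\frac{y^2}{\theta},\qquad
\mathcal S=(n-2)\Big(\frac{r^2}{\phi^2}-a^2\Big)-P-ay .
\end{equation}
Put $c=\min\{\theta/2,1/8\}$ and $p=c/(8n)$, and define
\begin{equation}\label{eq:model}
\phi_0(r)=r\,(1+r^{-p})^{-1/2},\qquad w_0(r)=-\frac cp\log(1+r^{-p}).
\end{equation}

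\begin{proposition}\label{prop:model}
For every $\tau>0$ there exist $r_0\in(0,1)$ and smooth functions $\phi>0$ and $w$ on $[r_0,\infty)$, equal to $\phi_0$ and $w_0$ on $[1,\infty)$, such that $\Ric_N>0$. They can be chosen to satisfy either one of the following conditions:
\begin{itemize}
\item[(a)] $\phi$ is constant near $r_0$;
\item[(b)] $w$ is constant near $r_0$, and $0<\phi'(r_0)<\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1}. The pair $(\phi_0,w_0)$ has $\Ric_N>0$ on $(0,\infty)$.

Let $z=(1+r^p)^{-1}\in(0,1)$, so that $\dot z=-pz(1-z)$. Then
\[
\frac{r^2}{\phi_0^2}=\frac1{1-z}\ge1+z,\qquad a_0=1+\frac{pz}2,\qquad y_0=cz .
\]
Both $a_0$ and $y_0$ are decreasing. Hence $P_0\le a_0^2-a_0\le pz$, and
\begin{equation}\label{eq:gain}
-\dot y_0+y_0-y_0^2/\theta\ge cz/2 .
\end{equation}
Using also $a_0^2\le1+2pz$ and $a_0\le2$, we obtain
\[
\mathcal R\ge\big(c/2-(n-1)p\big)z>0,\qquad\mathcal S\ge\big((n-2)(1-2p)-p-2c\big)z>0 .
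\]

\textbf{Step 2}. Modification near the origin, and the radial direction.

Let $\ell=2/p$. Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\ell]$, $\chi=1$ on $[0,\infty)$, and $0\le\dot\chi\le p$. For a large number $S$, put $r_0=e^{-S-2\ell-1}$. We define
\begin{align*}
\text{in case (a):}&\quad a=\chi(t+S)\,a_0,& y&=y_0;\\
\text{in case (b):}&\quad a=\tfrac12+\chi(t+S)\,(a_0-\tfrac12),& y&=\chi(t+S+\ell)\,y_0 .
\end{align*}
These formulas determine $\phi$ and $w$, if we require them to equal $\phi_0$ and $w_0$ for $t\ge-S$. It remains to check the curvature on $J=[\log r_0,-S]$. We take $S$ so large that $z\ge3/4$ on $J$.

In both cases $0\le a\le a_0$ and $\dot a\le2p$, so $P\le3p$. Wherever $y=y_0$, inequality \eqref{eq:gain} gives $\mathcal R\ge3c/8-3(n-1)p>0$. The only other region is $\{t\le-S-\ell\}$ in case (b). There $P=-1/4$, $\dot y\le pc$ and $0\le y\le\theta$, so $\mathcal R\ge(n-1)/4-pc>0$.

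\textbf{Step 3}. The spherical directions.

The function $\phi$ is non-decreasing. Hence on $J$ we have
\[
\frac\phi r\le e^{2\ell+1}\,\frac{\phi_0(e^{-S})}{e^{-S}},
\]
and the right-hand side tends to zero as $S\to\infty$. The quantities $a$, $y$ and $P$ are bounded above independently of $S$. Since $n\ge3$, we get $\mathcal S>0$ on $J$ for large $S$. For the same reason, in case (b), $\phi'(r_0)=\phi(r_0)/(2r_0)<\tau$ for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In case (a), the model of Proposition~\ref{prop:model} is $\R^n$ minus an open ball, and its boundary is totally geodesic.

In case (b), take $n=4$. Let $\tau$ be smaller than the principal curvatures of the boundary in Theorem~\ref{thm:Per}(i), when that boundary is scaled to have radius one. Now scale it to have radius $\phi(r_0)$. Its principal curvatures exceed $\tau/\phi(r_0)$, while those of the boundary of the model equal $-\phi'(r_0)/\phi(r_0)$. Near the latter boundary the weight is constant, so $\Ric=\Ric_N>0$ there. We glue by Theorem~\ref{thm:Per}(ii) and extend $w$ as a constant. The result is $\R^4\,\#\,\CP^2$, with $\Ric_N>0$.

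Next, choose $k$ disjoint balls of small radius $3s$ in $\R^n/\Z^n$. Rescale the metric of either model by a factor $\mu>0$. This preserves $\Ric_N>0$, and for $r\ge\mu$ the functions \eqref{eq:model} become
\[
\phi_\mu(r)=r\,\big(1+(\mu/r)^p\big)^{-1/2},\qquad w_\mu(r)=-\frac cp\log\big(1+(\mu/r)^p\big).
\]
As $\mu\to0$, they converge smoothly on $[s,2s]$ to $r$ and $0$. Interpolate on $[s,2s]$, with a fixed cut-off function, between $(\phi_\mu,w_\mu)$ and the flat pair $(r,0)$, and insert the result in each of the $k$ balls. We obtain a smooth compact weighted manifold, of diameter at most $C(n)$, with $\Ric_N\ge-o(1)$ as $\mu\to0$. For small $\mu$, rescaling it to diameter one gives an $\RCD(-\delta,N)$ space.

This proves (1), and (2) for $n=4$. For $n>4$, take the four-dimensional example with parameter $4+\theta$, form its product with a flat torus $\T^{n-4}$, and rescale.

All these manifolds have fundamental group $\Z^n$. If one of them were aspherical, it would be homotopy equivalent to $\T^n$. However, ${\rm b}_{n-1}=n+k-1$ and ${\rm b}_n=0$ in case (1), while ${\rm b}_2=\binom n2+k$ in case (2).
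\end{proof}

\begin{remark}
For $3<N<4$, a counterexample to Corollary~\ref{cor:range}(ii) with small $\delta$ cannot be a closed topological manifold. Indeed, its dimension would be at most its Hausdorff dimension, hence at most three, and its fundamental group is $\Z^3$ by Theorem~\ref{thm:main}. By geometrisation it would be $\T^3$. So, among closed manifolds, topological torus stability holds exactly when $N\in\N$ or $N<4$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:range}]
If $\be(X)=\lfloor N\rfloor$ and $\delta$ is small, then $n=\lfloor N\rfloor$, because $\be(X)\le n\le N$. So (iii) implies (i), by Theorem~\ref{thm:main} and scaling. Clearly (i) implies (ii). If (iii) fails, then Theorem~\ref{thm:ex} with $n=\lfloor N\rfloor$ shows that (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ZZ}]
Let $n\ge3$ and $\eps>0$. Apply Theorem~\ref{thm:ex} with $N=n+\eps$ and $\delta=|K|\eps^2$, and rescale to diameter $\eps$. The resulting $\RCD(K,n+\eps)$ space has fundamental group $\Z^n$ and is not aspherical. So it is not homeomorphic to an infranilmanifold.

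Let $n\le2$, and let $X$ be as in $(*)$, with $\eps\le1/2$ small. Then $X$ is an $\RCD(K,n+1/2)$ space. By Theorem~\ref{thm:margulis}, it has a cover $X'$ of degree at most $C(K,n)$ with nilpotent fundamental group, and $\diam(X')\le2C(K,n)\eps$. A finitely generated nilpotent group of rank $n\le2$ surjects onto $\Z^n$. Thus $\be(X')\ge n$, while the essential dimension of $X'$ is at most $n$. By Theorem~\ref{thm:main}, $X'$ is homeomorphic to $\T^n$. Hence $X$ is a circle, a torus or a Klein bottle.
\end{proof}

\end{document}
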